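# Asymmetric Quantizers Are Better Exactly Below a Critical SNR

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the average-power-limited Gaussian channel with an optimized one-bit output quantizer. Koch and Lapidoth proved that asymmetric quantizers remove the 2 dB hard-decision loss as the signal-to-noise ratio (SNR) tends to zero. We show that there is a single critical SNR. Below it, asymmetric quantizers are strictly better. At and above it, the symmetric threshold quantizer with antipodal inputs is optimal, so the capacity is known in closed form. The critical SNR lies between −17 dB and 2 dB. Under a peak-power constraint, the symmetric quantizer is optimal at every SNR.

We also determine how fast the loss vanishes, for any number of quantization levels. With $K$ levels, the relative loss in capacity is asymptotic to $\sqrt{2\log^{(K)}(1/\mathrm{SNR})/\log(1/\mathrm{SNR})}$, where $\log^{(K)}$ is the $K$-fold iterated logarithm.

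## I. Introduction

A receiver that keeps only the sign of the output of a Gaussian channel retains a fraction $2/\pi$ of the low-SNR capacity [2]. Koch and Lapidoth [1] showed that the symmetry of the quantizer is to blame: with an optimized threshold, the capacity per unit-energy equals that of the unquantized channel. They also showed that a threshold quantizer and an input with at most three mass points are optimal at every SNR, and that the second derivative of the capacity at zero is $-\infty$.

Two questions remain. At which SNRs does asymmetry help? And how quickly does the loss vanish? We show that asymmetry helps on a bounded interval of SNRs starting at zero, and nowhere else. We then find the second term of the low-SNR expansion of capacity, with its constant. The method used for the first result also proves that the zero threshold is optimal under a peak-power constraint, which was observed numerically in [1].

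The capacity with the zero threshold was determined by Singh, Dabeer, and Madhow [3]. Their conjecture that $K$ mass points suffice for a fixed quantizer with $K$ intervals was treated by Rassouli, Varasteh, and Gündüz [4]. The joint choice of threshold and input probabilities for given signal points was studied in [5], [6], and the information retained by optimal quantizers for general channels in [7]. To our knowledge, the capacity with an optimized one-bit quantizer had not been determined in closed form at any positive SNR.

Section II describes the channel, and Section III states the results. Sections IV and V establish the critical SNR. Section VI treats the peak-power constraint, and Section VII the low-SNR expansion. Section VIII concludes.

## II. Channel Model and Capacity

The unquantized output is $\tilde Y=X+Z$, where $Z$ is standard Gaussian and independent of $X$. The input satisfies $\mathsf E[X^2]\le P$, so $P$ is the SNR. A *$K$-level quantizer* is a partition of $\mathbb R$ into at most $K$ Borel cells, and the receiver observes the index $Y$ of the cell containing $\tilde Y$. We write $W_x$ for the law of $Y$ given $X=x$. The capacity, in nats, is
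$$C_K(P)=\sup I(X;Y),$$
where the supremum is over inputs and quantizers. We abbreviate $C=C_2$. For each quantizer the capacity is concave in $P$. Hence $C(P)$ is nondecreasing, $C(P)/P$ is nonincreasing, and $C$ is continuous on $(0,\infty)$.

Let $\phi$, $\Phi$, and $Q=1-\Phi$ be the standard Gaussian density, distribution function, and tail. With $H_b$ the binary entropy function, put
$$m(x)=2\Phi(x)-1,\qquad \ell(x)=\operatorname{artanh}m(x),\qquad \psi(z)=\log2-H_b\!\left(\tfrac{1+z}2\right).$$
Then $\psi'=\operatorname{artanh}$ and $\psi''(z)=1/(1-z^2)$.

A *threshold quantizer* reports whether $\tilde Y\ge\Upsilon$. For $\Upsilon=0$ the capacity is [3, Th. 2]
$$C_{\rm sym}(P)=\log 2-H_b\bigl(Q(\sqrt P)\bigr)=\psi\bigl(m(\sqrt P)\bigr),$$
and it is achieved by equiprobable inputs $\pm\sqrt P$. We call this quantizer and input the *symmetric pair*.

We use two results of Koch and Lapidoth.

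- The supremum defining $C(P)$ is attained by some input and some threshold quantizer [1, Th. 1].
- The one-bit capacity $C_{\rm PP}(P)$ under the peak-power constraint $X^2\le P$ is attained by an input on $\{\pm\sqrt P\}$ and a threshold quantizer [1, Prop. 1].

## III. Main Results

### A. Channel Capacity

**Theorem 1 (Critical SNR).** *There is a number $P^\star$, with $1/50\le P^\star\le 25/16$, for which the following holds.*

1. *If $P\ge P^\star$, then*
$$C(P)=\log 2-H_b\bigl(Q(\sqrt P)\bigr).$$
*If $P>P^\star$, the symmetric pair is the only pair of a threshold quantizer and an input that achieves $C(P)$.*
2. *If $0<P<P^\star$, then $C(P)>C_{\rm sym}(P)$. Moreover, the energy saved per nat,*
$$\Delta(P)=\frac P{C_{\rm sym}(P)}-\frac P{C(P)},$$
*is strictly decreasing on $(0,P^\star]$.*

*Proof.* See Section IV.

We do not determine $P^\star$ beyond these bounds. A nonrigorous series expansion suggests $P^\star\approx0.023$, which is consistent with the numerical results of [1, Sec. V].

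**Proposition 1 (Peak-Power Constraint).** *For every $P>0$, we have $C_{\rm PP}(P)=C_{\rm sym}(P)$.*

*Proof.* See Section VI.

### B. Low-SNR Asymptotics

Let $\log^{(1)}=\log$ and $\log^{(i+1)}=\log\log^{(i)}$.

**Theorem 2 (Second-Order Term).** *For every fixed $K\ge2$, as $P\downarrow0$,*
$$C_K(P)=\frac P2\left(1-\frac{\sqrt{2\log^{(K)}(1/P)}+o(1)}{\sqrt{\log(1/P)}}\right).$$

*Proof.* See Section VII.

The leading term $P/2$ is the main result of [1]. With one bit, a small relative loss $\delta$ is reached only when $\log(1/P)\sim4\delta^{-2}\log(1/\delta)$. Each further quantization level adds one logarithm in the numerator.

## IV. Proof of Theorem 1

The proof has four steps.

1. Optimal inputs are binary (Section IV-A).
2. At an optimal threshold, the mutual information obeys two differential inequalities (Section IV-B).
3. These inequalities give the single transition and the upper bound on $P^\star$ (Section IV-C).
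4. A perturbation of the symmetric pair gives the lower bound (Section IV-D).

We need the following facts about the Gaussian law, proved in the Appendix. Let $S(t)=\sinh(t)/t$, with $S(0)=1$. For $w>0$ and $c\in\mathbb R$, let
$$b=\tfrac12\bigl(m(c+w)+m(c-w)\bigr),\qquad g=\tfrac12\bigl(m(c+w)-m(c-w)\bigr). \tag{1}$$
Differentiation gives $\partial_cb>0$ and
$$\partial_cg=-\tanh(cw)\,\partial_cb. \tag{2}$$

**Lemma 1.**

(a) *We have $\ell'(x)=L(x^2)$, where $L>0$ and $L'/L$ is decreasing with values in $(0,1/6]$.*

(b) *The function $\phi(x)S(2\ell(x))$ is even and nonincreasing in $|x|$.*

(c) *If $0<c\le w$, then $g^2+bg\tanh(cw)\le m(w)^2$.*

(d) *The function $C_{\rm sym}$ is concave, and $\mathcal E(P)=P/C_{\rm sym}(P)$ satisfies*
$$\mathcal E(P_1)>\mathcal E(P)+(P_1-P)\,\mathcal E'(P),\qquad 0<P<P_1.$$

### A. Optimal Inputs Have Two Mass Points

That two mass points suffice is stated in [4]. We give a direct argument that applies to every optimizer.

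**Lemma 2.** *For any fixed threshold $\Upsilon$ and any $P>0$, every capacity-achieving input has exactly two mass points and second moment $P$.*

*Proof.* By reflection, assume $\Upsilon\le0$. Let $i(x)$ be the relative entropy of $W_{x+\Upsilon}$ with respect to the optimal output law. Then $i'(x)=2\phi(x)(\ell(x)-\bar\ell)$ for a constant $\bar\ell$.

By the Kuhn–Tucker condition [3], [8], there is $\lambda\ge0$ with $\lambda(\mathsf E[X^2]-P)=0$ such that every point in the support of $X-\Upsilon$ is a global minimizer of
$$F(x)=\lambda(x+\Upsilon)^2-i(x).$$
Since $i$ has no local maximum, $\lambda>0$. Thus $\mathsf E[X^2]=P$.

Suppose the support has three or more points. By Rolle's theorem, $F'$ has at least five zeros, so
$$\Theta(x)=\phi(x)\left(\frac{F'}{2\phi}\right)'(x)=\lambda(1+x^2+\Upsilon x)-J(x),\qquad J=\phi\,\ell',$$
has at least four. By Lemma 1(a), the function
$$-xJ'(x)/J(x)=x^2\bigl(1-2(L'/L)(x^2)\bigr)$$
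is positive and increasing for $x>0$. Since $J$ is even, $\Theta$ is strictly decreasing on $(-\infty,0]$ and has at most one zero there.

For $x>0$,
$$x^2(\Theta/x)'=J-xJ'-\lambda(1-x^2).$$
This is positive for $x\ge1$. It vanishes at most once in $(0,1)$, because
$$\frac{J-xJ'}{1-x^2}=\frac{\phi(x)}{1-x^2}\,L(x^2)\left(1-\frac{xJ'}J\right)$$
is strictly increasing there. So $\Theta$ has at most two positive zeros and at most three in all, a contradiction. A single mass point gives zero information and is not optimal. ∎

### B. Two Differential Inequalities

Let $X-\Upsilon$ take the values $c\pm w$ with probabilities $(1\pm\epsilon)/2$, where $w>0$ and $|\epsilon|<1$. With $b$ and $g$ as in (1), the mutual information is
$$I=\tfrac{1+\epsilon}2\,\psi(b+g)+\tfrac{1-\epsilon}2\,\psi(b-g)-\psi(b+\epsilon g). \tag{3}$$
Shifting the input and the threshold together leaves $I$ unchanged. Hence $I$ is achievable with power equal to the variance
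$$P=(1-\epsilon^2)w^2. \tag{4}$$
Both (3) and (4) are invariant under $(c,\epsilon)\mapsto(-c,-\epsilon)$, so we may take $c\ge0$.

**Lemma 3.** *Suppose that $\partial_cI=0$. If $c=0$, then $\epsilon=0$. If $c>0$, then $\epsilon>0$ and*
$$\frac PI+(w^2-P)\,\frac{d}{dP}\frac PI\ \ge\ \mathcal E(w^2), \tag{5}$$
$$\frac PI\,\frac{dI}{dP}\ \ge\ \log2 . \tag{6}$$
*Here $c$ and $w$ are held fixed, and $\epsilon$ varies with $P$ according to (4).*

*Proof.* See Section V.

### C. There Is a Single Transition

Call a power $P$ *asymmetric* if $C(P)$ is achieved by a threshold quantizer and an input that are not the symmetric pair. Every $P$ with $\Delta(P)>0$ is asymmetric.

Let $P$ be asymmetric, and take such a pair. Lemma 2 applies to this pair and to its centered shift. The input is therefore binary, centered, and of variance $P$. Optimality of the threshold gives $\partial_cI=0$. By Lemma 3 we may assume $c>0$ and $\epsilon>0$, so $P<w^2$.

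Combining (5), Lemma 1(d) with $P_1=w^2$, and the inequality $P/I\le\mathcal E(P)$, we obtain
$$\frac d{dP}\frac PI>\mathcal E'(P). \tag{7}$$
As $\epsilon$ varies, $\mathcal E(P)-P/I$ is a lower bound on $\Delta(P)$, and it is tight at the given power. So (7) implies
$$\Delta(P')>\Delta(P)\quad\text{for all }P'<P\text{ sufficiently close to }P. \tag{8}$$

In fact, $\Delta(P')>\Delta(P)$ for *all* $0<P'<P$. By (8), the maximum of the continuous function $\Delta$ on $[P',P]$ exceeds $\Delta(P)\ge0$. Every maximizer is thus asymmetric. Applying (8) at the maximizer shows that it can only be $P'$.

Let $P^\star$ be the supremum of the asymmetric powers, which exist by Section IV-D. We have shown that $\Delta$ is positive and strictly decreasing on $(0,P^\star)$. For $P>P^\star$ only the symmetric pair is optimal, so $\Delta(P)=0$. If $P^\star$ is finite, continuity gives $\Delta(P^\star)=0$.

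To bound $P^\star$, rewrite (7) as
$$1-\frac PI\frac{dI}{dP}>\frac I{C_{\rm sym}(P)}\left(1-\frac{PC_{\rm sym}'(P)}{C_{\rm sym}(P)}\right).$$
The bracket is nonnegative by concavity, and $I\ge C_{\rm sym}(P)$. By (6), every asymmetric $P$ therefore satisfies
$$PC'_{\rm sym}(P)>C_{\rm sym}(P)\log2 .$$
At $P=x^2$ with $x=5/4$, we have $PC'_{\rm sym}(P)=x\phi(x)\ell(x)<0.244$ and $C_{\rm sym}(P)>0.355$. Their ratio is below $0.69<\log 2$. So $25/16$ is not asymmetric, and $P^\star\le25/16$.

### D. A Lower Bound on the Critical SNR

Fix $w$ and put $c=w\gamma$. Write $m=m(w)$, $\ell=\ell(w)$, and $n=2w\phi(w)$. Expanding (3) and (4) at $\gamma=\epsilon=0$ gives
$$2\bigl(I-C_{\rm sym}(P)\bigr)=-a_{11}\gamma^2+2a_{12}\gamma\epsilon-a_{22}\epsilon^2+o(\gamma^2+\epsilon^2),$$
where
$$a_{11}=w^2n\ell-\frac{n^2m^2}{1-m^2},\qquad a_{12}=n(\ell-m),\qquad a_{22}=m^2-n\ell .$$
For $w^2=1/50$ we have, to ten decimal places,
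$$m=\operatorname{erf}(0.1)=0.1124629160,\qquad n=0.1117151607,\qquad \ell=0.1129406872 .$$
In units of $10^{-6}$, this gives $0<a_{11}<92.48$, $a_{12}>53.37$, and $0<a_{22}<30.73$. Since $53.37^2>92.48\cdot30.73$, the quadratic form takes positive values. So $\Delta(P)>0$ for powers arbitrarily close to $1/50$, and $P^\star\ge1/50$. This proves Theorem 1. ∎

## V. Proof of Lemma 3

Put
$$\mu=b+\epsilon g,\qquad R=\frac I{1-\epsilon^2},\qquad \eta=1+\frac{\epsilon\,\partial_\epsilon R}{2R}.$$
Since $P/I=w^2/R$ and $(w^2-P)\,d/dP=-(\epsilon/2)\,\partial_\epsilon$, inequalities (5) and (6) are respectively equivalent to
$$\eta\,\psi(m(w))\ge R, \tag{9}$$
$$\eta-1\le(1-\log2)\frac{\epsilon^2}{1-\epsilon^2}. \tag{10}$$
We first locate the stationary threshold. This yields (10) and a lower bound on $\eta$. We then use that lower bound to prove (9).

### A. The Stationary Threshold

Let $\ell_\pm=\ell(c\pm w)$ and $\bar\ell=\operatorname{artanh}\mu$, so that $\ell_-<\bar\ell<\ell_+$. The equation $\partial_cI=0$ reads
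$$(1+\epsilon)\,\phi(c+w)(\ell_+-\bar\ell)=(1-\epsilon)\,\phi(c-w)(\bar\ell-\ell_-).$$
We substitute $(1\pm\epsilon)g=|\tanh\bar\ell-\tanh\ell_\mp|$ and obtain
$$\frac{S(\bar\ell-\ell_+)}{S(\bar\ell-\ell_-)}=\frac{\phi(c+w)\cosh\ell_+}{\phi(c-w)\cosh\ell_-}\le\frac{S(\ell_-)}{S(\ell_+)} .$$
The inequality is Lemma 1(b), because $S(2t)=S(t)\cosh t$. It is an equality if $c=0$.

The function $S$ is even and strictly log-convex. Hence $t\mapsto S(t-\ell_+)/S(t-\ell_-)$ is strictly decreasing on $\mathbb R$. At $t=\ell_++\ell_-$ it equals $S(\ell_-)/S(\ell_+)$. Therefore
$$\bar\ell\ge\ell_++\ell_-, \tag{11}$$
with equality if $c=0$. In that case $\mu=b=0$, so $\epsilon=0$.

From now on let $c>0$. Then $b>0$, and (11) gives $\mu>0$. Since $\bar\ell<\ell_+$, it also gives $\ell_-<0$, that is, $c<w$.

For $0\le u\le g$, define
$$a(u)=\mu-\epsilon u=b+\epsilon(g-u)>0,\qquad z_\pm(u)=a(u)\pm u,\qquad j_\pm(u)=\frac1{1-z_\pm(u)^2}.$$
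Note that $z_\pm(0)=\mu$ and $z_\pm(g)=b\pm g$. The sum $\operatorname{artanh}z_++\operatorname{artanh}z_-$ equals $2\bar\ell$ at $u=0$. By (11), it is at most $\bar\ell$ at $u=g$. So there are $u^*\in(0,g]$ and $\alpha>\beta>0$ with
$$z_+(u^*)=\tanh\alpha,\qquad z_-(u^*)=-\tanh\beta,\qquad \mu=\tanh(\alpha-\beta).$$
Define $\theta>0$ by $e^\theta=\cosh\alpha/\cosh\beta$. Then
$$\frac{1+\epsilon}{1-\epsilon}=\frac{\mu-z_-(u^*)}{z_+(u^*)-\mu}=\frac{\sinh2\alpha}{\sinh2\beta}\ge e^{2(\alpha-\beta)}\ge e^{2\theta},$$
and hence
$$\epsilon\ge\mu\ge\tanh\theta>0. \tag{12}$$

### B. Proof of (10)

The derivative of $\frac{1+\epsilon}2\psi(z_+)+\frac{1-\epsilon}2\psi(z_-)$ with respect to $u$ is $\frac{1-\epsilon^2}2\bigl(\psi'(z_+)-\psi'(z_-)\bigr)$. Thus
$$R=\frac12\int_0^g\bigl(\psi'(z_+)-\psi'(z_-)\bigr)\,du. \tag{13}$$
Let $M_\pm=\int_0^g(g-u)\,j_\pm\,du$. Integrating (13) by parts, and separately differentiating it in $\epsilon$, we get
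$$2R=(1-\epsilon)M_++(1+\epsilon)M_-,\qquad 2\,\partial_\epsilon R=M_+-M_-. \tag{14}$$

Put $h=(1-\epsilon)j_++(1+\epsilon)j_-$. Since $0<\mu\le\epsilon$,
$$\frac{j_+-j_-}h=\frac{2u(\mu-\epsilon u)}{1-\mu^2-(1-\epsilon^2)u^2}\le\frac{2\epsilon}{1-\epsilon^2}\cdot\frac u{1+u}.$$
By (14), $\partial_\epsilon R/R$ is the mean of the left-hand side under the weight $(g-u)h(u)$. This weight is decreasing, because $h$ is a sum of reciprocals of affine functions that are positive on $[0,g]$. The weighted mean of $u/(1+u)$ is therefore at most $\int_0^1u/(1+u)\,du=1-\log2$. This proves (10).

### C. A Lower Bound on $\eta$

We show that
$$j_+\le e^{2\theta}j_-\ \text{ on }[0,g],\qquad\text{and}\qquad \eta\ge\cosh^2(\theta/2). \tag{15}$$

Write $T_\alpha=\tanh\alpha$ and $C_\alpha=\cosh\alpha$, and likewise for $\beta$. Put $k=T_\alpha T_\beta$, and substitute
$$u=u(s)=u^*\frac{1-s}{1-ks}.$$
Comparing values at $s=0$ and $s=1$ shows that
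$$z_+=\frac{T_\alpha-sT_\beta}{1-ks},\qquad z_-=\frac{sT_\alpha-T_\beta}{1-ks}.$$
The sum $z_++z_-$ vanishes at $s=-1$, whereas $a>0$ on $[0,g]$. So $[0,g]$ corresponds to an interval $[s_0,1]$ with $-1<s_0\le0$. Moreover,
$$j_+=\frac{C_\alpha^2(1-ks)^2}{1-s^2T_\beta^2},\qquad j_-=\frac{C_\beta^2(1-ks)^2}{1-s^2T_\alpha^2},$$
which gives the first claim in (15).

Since $du/ds=-u^*(1-k)/(1-ks)^2$, the difference $M_+-e^\theta M_-$ is a positive multiple of
$$\int_{s_0}^1\bigl(g-u(s)\bigr)\,\omega(s)\,ds,\qquad \omega(s)=\frac{C_\alpha}{1-s^2T_\beta^2}-\frac{C_\beta}{1-s^2T_\alpha^2}. \tag{16}$$
To see that (16) is nonnegative, let $\tau=s/\sqrt{1-s^2}$ and $\Pi=C_\alpha C_\beta$. Then
$$\omega=\Pi\,(C_\alpha-C_\beta)(1+\tau^2)\,\Omega(\tau),\qquad \Omega(\tau)=\frac{\Pi-\tau^2}{(C_\alpha^2+\tau^2)(C_\beta^2+\tau^2)}.$$
So $\omega$ is even, and on $[0,1]$ it changes sign once, from positive to negative. Furthermore,
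$$\int_0^1\frac{s\,\omega(s)}{1-ks}\,ds=\Pi\,(C_\alpha-C_\beta)\int_0^\infty\frac{\Omega(\tau)}{H(\tau)}\,d\tau,\qquad H(\tau)=\tau+\frac1\tau-k\sqrt{1+\tau^2}>0. \tag{17}$$

The map $\tau\mapsto\tau'=\Pi/\tau$ reverses the sign of the measure $\Omega(\tau)\,d\tau$. For $\tau<\sqrt\Pi$,
$$H(\tau')-H(\tau)\ge(\tau'-\tau)\left(1-\frac1\Pi-k\right)=(\tau'-\tau)\,\frac{\cosh(\alpha-\beta)-1}\Pi\ge0 .$$
Pairing $\tau$ with $\tau'$ shows that (17) is nonnegative.

Because $\omega$ changes sign only once, it follows that $\int_0^1f\omega\,ds\ge0$ for every bounded $f\ge0$ such that $f(s)(1-ks)/s$ is nonincreasing. Two such functions are
$$f(s)=g-u(s)=g-u^*+\frac{u^*(1-k)s}{1-ks}\qquad\text{and}\qquad f(s)=\bigl(g-u(-s)\bigr)^+ ,$$
where $t^+=\max\{t,0\}$. The two resulting integrals add up to (16). Hence $M_+\ge e^\theta M_-$.

Using (14) and (12), we conclude that
$$2\eta-1=\left(1-\epsilon\,\frac{M_+-M_-}{M_++M_-}\right)^{-1}\ge\bigl(1-\tanh\theta\,\tanh(\theta/2)\bigr)^{-1}=\cosh\theta .$$
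This is the second claim in (15).

### D. Proof of (9)

Define $A>0$ and $\rho$ by
$$A^2=g^2+bg\tanh(cw),\qquad \rho=1-g^2/A^2 .$$
Since $0<c<w$, Lemma 1(c) gives $A\le m(w)<1$. It thus suffices to show that $\eta\,\psi(A)\ge R$.

On the triangle $0\le t\le u\le g$, with $a=a(u)$, put
$$N=1-a^2-t^2,\qquad \kappa=\frac{2at}N,\qquad v=\frac1{1-\kappa^2},\qquad \zeta=\frac{\rho-a^2}N .$$
Here $N>0$ and $0\le\kappa<1$, because $a+t\le b+g<1$. Also $\zeta<1$, because $N(1-\zeta)=g^2/A^2-t^2>0$. Since $\frac12\bigl(\psi''(a+t)+\psi''(a-t)\bigr)=v/N$, we have
$$R=\iint v\,\frac{dt\,du}N,\qquad \psi(A)=\iint\frac1{1-\zeta}\,\frac{dt\,du}N. \tag{18}$$
The first identity is (13). The second follows by rescaling $t$ and $u$ by $A/g$.

Regard $R$ as a function of $(\epsilon,b,g)$, and let
$$\mathcal D=\tfrac12\bigl(\epsilon\,\partial_\epsilon+(1-\rho)\,b\,\partial_b-\rho\,g\,\partial_g\bigr).$$
By (2), stationarity in $c$ means $\partial_bR=\tanh(cw)\,\partial_gR$. Since $(1-\rho)\,b\tanh(cw)=\rho g$, the last two terms of $\mathcal DR$ cancel. Thus $R+\mathcal DR=\eta R$.

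We next apply $\mathcal D$ under the integral in (18), holding $t/g$ and $u/g$ fixed. The integrand, including the Jacobian, is then $g^2v/N$. We have
$$\mathcal Da^2=(1-\rho)a^2,\qquad \mathcal Dt^2=-\rho t^2,\qquad \mathcal DN=(\zeta-\rho)N,\qquad \mathcal D\kappa^2=(1-2\zeta)\kappa^2 .$$
Hence $\mathcal D\log(g^2v/N)=-\zeta+(v-1)(1-2\zeta)$, and
$$\eta R=\iint\bigl[(1-\zeta)v^2-\zeta v(v-1)\bigr]\frac{dt\,du}N .$$
Adding $\eta^2\psi(A)-2\eta R$ and using (18) completes a square:
$$\eta\bigl(\eta\,\psi(A)-R\bigr)=\int_0^g\!\int_0^u\left[\frac{\bigl(\eta-(1-\zeta)v\bigr)^2}{1-\zeta}-\zeta v(v-1)\right]\frac{dt}N\,du. \tag{19}$$

We claim that the inner integral is nonnegative for every $u$. This is clear if $\rho\le a^2$, since then $\zeta\le0$. Otherwise $0<\zeta<1$, and
$$\bigl(\eta-(1-\zeta)v\bigr)^2=\bigl((1-\zeta)(\eta-v)+\zeta\eta\bigr)^2\ge4\zeta(1-\zeta)\,\eta\,(\eta-v)^+ .$$
The bracket in (19) is therefore at least $\zeta B(\kappa)$, where
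$$B(\kappa)=4\eta(\eta-v)^+-v(v-1).$$
Since $d\kappa/dt=2a(1-a^2+t^2)/N^2$, the inner integral is at least
$$\frac{\rho-a^2}{2a}\int_0^{\kappa_u}\frac{B(\kappa)\,d\kappa}{1-a^2+t(\kappa)^2}, \tag{20}$$
where $\kappa_u=(j_+-j_-)/(j_++j_-)\le\tanh\theta$ by (15).

The function $B$ is decreasing in $\kappa$ and nondecreasing in $\eta$. Using $\eta\ge\cosh^2(\theta/2)$ and substituting $\kappa=\tanh s$, we obtain
$$\int_0^{\tanh\theta}B\,d\kappa\ge(1+\cosh\theta)(\sinh\theta-\theta)-\tfrac12(\sinh\theta\cosh\theta-\theta).$$
The right-hand side vanishes at $\theta=0$ and has derivative $\sinh\theta\,(\sinh\theta-\theta)\ge0$, so it is nonnegative.

Because $B$ is decreasing, $\int_0^{\kappa'}B\,d\kappa\ge0$ for every $0\le\kappa'\le\tanh\theta$. The weight multiplying $B$ in (20) is positive and decreasing, so integration by parts shows that (20) is nonnegative. This proves (9) and completes the proof of Lemma 3. ∎

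## VI. Proof of Proposition 1

By [1, Prop. 1], $C_{\rm PP}(P)$ is the maximum of (3) over $c\ge0$ and $|\epsilon|<1$ with $w=\sqrt P$. By reflection, a maximizer also maximizes over all real $c$, so it satisfies $\partial_cI=\partial_\epsilon I=0$. If $c>0$, then (6) gives $\partial_\epsilon I<0$, a contradiction. Hence $c=0$, and Lemma 3 gives $\epsilon=0$. ∎

## VII. Proof of Theorem 2

We first estimate the loss in relative entropy caused by quantization. We then pass to capacity, using on-off keying as in [9] and the standard duality bound [10].

### A. The Loss in Relative Entropy

For $x>0$, let $D_K(x)$ be the supremum of $D(W_x\|W_0)$ over $K$-level quantizers. By reflection, the supremum for $-x$ is the same. For large $x$, put $\beta_0=x$ and $\beta_{i+1}=\sqrt{2\log\beta_i}$. Thus $\beta_i^2=\log^{(i)}(x^2)$ for $i\ge1$.

**Lemma 4.** *For all $x>0$,*
$$D_K(x)\le\frac{x^2}2-\frac15\min\left\{\frac{x^2}{4K^2},\,1\right\}. \tag{21}$$
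*As $x\to\infty$,*
$$D_K(x)=\frac{x^2}2-x\bigl(\beta_{K-1}+o(1)\bigr), \tag{22}$$
*and this is achieved by the quantizer with thresholds $x-\beta_1,\dots,x-\beta_{K-1}$.*

*Proof.* Fix a quantizer, let $Y$ be the cell containing $x+Z$, and define
$$V=\frac1x\log\mathsf E\bigl[e^{-xZ}\bigm|Y\bigr],\qquad T=x(Z+V).$$
Then $V$ takes at most $K$ values, and $\mathsf E[e^{-T}]=1$. A change of measure gives
$$\frac{x^2}2-D(W_x\|W_0)=x\,\mathsf E[V]=\mathsf E\bigl[e^{-T}-1+T\bigr].$$
By the union bound, $\Pr\bigl(|Z+V|<1/(2K)\bigr)\le\phi(0)<2/5$. Together with $e^{-t}-1+t\ge\min\{t^2,1\}/3$, this proves (21).

For the stated thresholds, we use $Q(\beta_{i+1})\le1/(\beta_i\beta_{i+1})$ to bound the contribution of each cell to $\mathsf E[V]$.

- On $\{Z<-\beta_1\}$ we have $xV\le x^2/2-\log Q(\beta_1)$. The contribution is at most $1/(2\beta_1)+1/x$.
- On $\{-\beta_i\le Z<-\beta_{i+1}\}$, for $1\le i\le K-2$, we have $V\le\beta_i$. The contribution is at most $1/\beta_{i+1}$.
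- On $\{Z\ge-\beta_{K-1}\}$ we have $V\le\beta_{K-1}$.

Hence $\mathsf E[V]\le\beta_{K-1}+o(1)$.

Conversely, fix $\delta>0$. We show that, for large $x$, every quantizer has $\mathsf E[V]\ge\beta_{K-1}-2\delta$. We may assume $\mathsf E[V]\le\beta_{K-1}$. By Markov's inequality,
$$\Pr(Z+V<-t)\le e^{-xt},\qquad t>0. \tag{23}$$
Thus $\mathsf E[(-V)^+]\le1/x+\mathsf E[Z^+]\le1$ for $x\ge2$, and so $\mathsf E[V^+]\le\beta_{K-1}+1$.

Since $\mathsf E[e^{xV}]=e^{x^2/2}$, the largest value $v_0$ of $V$ is at least $\beta_0/2$. Suppose that $V$ takes a value $v_{i-1}\ge\beta_{i-1}/2$, where $1\le i\le K-1$. Then
$$\Pr(V\ge v_{i-1})\le\frac{2(\beta_i+1)}{\beta_{i-1}}.$$
On the other hand, (23) gives
$$\Pr(V\ge\beta_i-2\delta)\ge Q(\beta_i-\delta)-e^{-x\delta}\sim\frac{e^{\delta\beta_i-\delta^2/2}}{\sqrt{2\pi}\,\beta_i\beta_{i-1}} .$$
The second bound exceeds the first once $x$ is large, depending only on $K$ and $\delta$. So $V$ takes a value $v_i<v_{i-1}$ with $v_i\ge\beta_i-2\delta\ge\beta_i/2$.

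By induction, $V$ takes $K$ distinct values, each at least $\beta_{K-1}-2\delta$. It takes no others, so $\mathsf E[V]\ge\beta_{K-1}-2\delta$. ∎

### B. Lower Bound on Capacity

Let $\Lambda=\log(1/P)$ and $x=\sqrt{2\Lambda}$. Send $x$ with probability $p=P/x^2$ and $0$ otherwise, and use the quantizer of Lemma 4.

For small $P$, each cell contains a unit interval inside $[0,x-1]$. Its $W_0$-probability is therefore at least $\phi(x-1)\ge e^{-x^2/2}\ge p$. So the output law $P_Y$ satisfies $P_Y\le2W_0$, and
$$\frac{C_K(P)}P\ge\frac{D(W_x\|P_Y)}{x^2}\ge\frac{D(W_x\|W_0)-\log2}{x^2}=\frac12-\frac{\beta_{K-1}+o(1)}{\sqrt{2\Lambda}} .$$
Since $\beta_{K-1}=\sqrt{\log^{(K)}(1/P)}+o(1)$, this is the required lower bound.

### C. Upper Bound on Capacity

Fix $\delta>0$ and any quantizer. Let $\nu=P/\Lambda$. Let $\bar W$ be the mixture of $W_0$ and the uniform law on the $K$ outputs, with weights $1-\nu$ and $\nu$. The duality bound states that $I(X;Y)\le\mathsf E\bigl[D(W_X\|\bar W)\bigr]$. For small $P$,
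$$D(W_x\|\bar W)\le\min\bigl\{D_K(|x|)+2\nu,\ \log(K/\nu)\bigr\},$$
where $D_K(0)=0$.

Put $x_1=\sqrt{2\Lambda+\Lambda^{3/4}}$ and $\chi(x)=(\beta_{K-1}(x)-\delta)/x$. The function $\chi$ eventually decreases to zero. Using (21) on a fixed bounded range and (22) beyond it, we get, for small $P$,
$$D_K(x)\le x^2\bigl(\tfrac12-\chi(x_1)\bigr),\qquad 0\le x\le x_1 .$$
For $x\ge x_1$ and small $P$,
$$\frac{\log(K/\nu)}{x^2}\le\frac{\Lambda+\log(K\Lambda)}{2\Lambda+\Lambda^{3/4}}\le\frac12-\frac{\Lambda^{-1/4}}8\le\frac12-\chi(x_1).$$
These bounds do not depend on the quantizer. Averaging over $X$ gives
$$\frac{C_K(P)}P\le\frac12-\chi(x_1)+\frac2\Lambda=\frac12-\frac{\sqrt{\log^{(K)}(1/P)}-\delta+o(1)}{\sqrt{2\Lambda}} .$$
Since $\delta$ is arbitrary, Theorem 2 follows. ∎

## VIII. Summary and Conclusion

Under an average-power constraint, asymmetric one-bit quantizers increase the capacity of the Gaussian channel if, and only if, the SNR is below a critical value. From that value on, antipodal signaling with the sign quantizer is optimal among all inputs and all one-bit quantizers. Under a peak-power constraint, it is always optimal.

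Below the critical value, the 2 dB are recovered very slowly. The relative loss is asymptotic to $\sqrt{2\log\log(1/P)/\log(1/P)}$, and further quantization levels change only the iterated logarithm. A tight rigorous enclosure of the critical value remains open.

## Appendix: Proof of Lemma 1

**(a)** We use the classical identity [11]
$$\Phi(x)Q(x)=\frac1\pi\int_0^1\frac{e^{-x^2(1+t^2)/2}}{1+t^2}\,dt .$$
Both sides equal $1/4$ at zero and have derivative $-\phi m$. Since $\ell'=\phi/(2\Phi Q)$, the function $1/L(s)$ is a constant multiple of $\int_0^1e^{-st^2/2}(1+t^2)^{-1}dt$.

Thus $L'/L$ is the mean of $t^2/2$ under a decreasing density on $[0,1]$, and it lies in $(0,1/6]$. Its derivative is minus the variance of $t^2/2$ under that density.

**(b)** For $x\ge0$, let $z=m(x)$ and
$$U(z)=2\phi(x),\qquad F(z)=\frac{(1-z^2)\operatorname{artanh}z}z=\frac1{S(2\ell(x))}.$$
We must show that $\Gamma=U'F-UF'\le0$. We have $U'=-x$ and $U''=-1/U$. Also,
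$$-FF''=2\,\frac{\operatorname{artanh}z}z\cdot\frac{z-(1-z^2)\operatorname{artanh}z}{z^3}$$
is positive and increasing, since both factors are power series in $z^2$ with positive coefficients.

The function $\Gamma$ vanishes at $0$ and tends to zero as $z\uparrow1$. Its derivative is
$$\Gamma'=\frac FU\left[\Bigl(\frac UF\Bigr)^2(-FF'')-1\right].$$
Suppose that $\Gamma>0$ on a maximal open interval. There $U/F$ increases, and hence so does the bracket. So $\Gamma'$ cannot be first positive and later negative. This contradicts the fact that $\Gamma$ tends to zero at both ends of the interval.

**(c)** Let $r=(g/b)\tanh(cw)$. By (2),
$$\partial_c(g^2+rb^2)=b^2\,\partial_cr ,$$
and $g^2+rb^2\to m(w)^2$ as $c\downarrow0$. It suffices to show that $r$ is nonincreasing on $(0,w]$.

Writing $g=\int_{c-w}^{c+w}\phi$ and $b=\int_{w-c}^{w+c}\phi$, we find
$$r=\frac{w\tanh(cw)}c\cdot\frac{G_w}{G_c},\qquad G_s=\int_0^1e^{s^2(1-t^2)/2}\cosh(cwt)\,dt .$$
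The first factor decreases in $c$. Let $\langle\cdot\rangle_s$ denote the mean under the normalized integrand of $G_s$. Then
$$\partial_c\log\frac{G_w}{G_c}=w\langle t\tanh(cwt)\rangle_w-w\langle t\tanh(cwt)\rangle_c-c\langle1-t^2\rangle_c\le0 .$$
Indeed, $t\tanh(cwt)$ is increasing in $t$, while the ratio of the integrand of $G_w$ to that of $G_c$ is nonincreasing when $c\le w$.

**(d)** We have $C'_{\rm sym}(P)=\phi(\sqrt P)f(P)$, where $f(P)=\int_0^1L(t^2P)\,dt$. By (a), $L'\le L/6$ and $L''\le L/36$. Hence $f'\le f/6$ and $f''\le f/36$.

The function $q=(C'_{\rm sym})^{-1/2}$ is a constant multiple of $e^{P/4}f^{-1/2}$. It is increasing, so $C_{\rm sym}$ is concave. It is also strictly convex, because
$$\frac{q''}q=\frac1{16}-\frac{f'}{4f}+\frac{3f'^2}{4f^2}-\frac{f''}{2f}\ge\frac1{16}-\frac1{24}-\frac1{72}>0 .$$

Let $s\mapsto e_0+e_1s$ be the tangent to $\mathcal E$ at $P$. Here $e_0=P^2C'_{\rm sym}(P)/C_{\rm sym}(P)^2>0$, and $e_1\ge0$ by concavity. The function $M(s)=s/(e_0+e_1s)$ agrees with $C_{\rm sym}$ at $0$, and to first order at $P$.

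By Rolle's theorem, the affine function $(M')^{-1/2}$ meets $q$ at a point of $(0,P)$ as well as at $P$. Strict convexity of $q$ then gives $C'_{\rm sym}<M'$ on $(P,\infty)$. Hence $C_{\rm sym}(P_1)<M(P_1)$, which is the claim. ∎
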